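\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Stieltjes relations and the Painlev\'e-IV hierarchy:\\ a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Veselov's theorem that a rational function of a certain class which satisfies the generalised Stieltjes relations solves a higher Painlev\'e-IV equation. The classification of the monodromy-free Schr\"odinger operators is not used. The dressing chain is built one function at a time, from a linear system with more unknowns than equations. Two moments of the set of poles show that the process stops.
\end{abstract}

\section{Introduction and formulation of the results.}

Stieltjes \cite{S} observed that the zeroes of the Hermite polynomial $H_n(z)$ are in electrostatic equilibrium:
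$$\sum_{k\ne i}\frac{1}{z_i-z_k}=z_i,\qquad i=1,\dots,n.$$
In other words, the square of the function $(\ln H_n)'-z$ has no residues. Veselov \cite{V} considered the more general functions
\begin{equation}\label{class}
f=\sum_{i=1}^{n}\frac{m_i}{z-z_i}+\nu-\mu z,
\end{equation}
where the $z_i$ are distinct, the $m_i$ are non-zero integers and $\mu,\nu\in\mathbb C$. He introduced for them the {\it generalised Stieltjes relations}
\begin{equation}\label{St}
\Res_{z=z_i}f^2=\Res_{z=z_i}f^4=\dots=\Res_{z=z_i}f^{2|m_i|}=0,\qquad i=1,\dots,n,
\end{equation}
and linked these relations to the {\it dressing chain} \cite{SV}
\begin{equation}\label{dc}
(f_i+f_{i+1})'=f_i^2-f_{i+1}^2+\alpha_i,\qquad i=1,\dots,N,\qquad f_{N+1}=f_1,
\end{equation}
of odd period $N$. For $N=3$ this system reduces to the fourth Painlev\'e equation. The equations which it imposes on $f_1$ for odd $N\ge3$ are called the {\it higher Painlev\'e-IV equations}. Our aim is a short proof of the main result of \cite{V}, which is Theorem 3 there.

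\begin{theorem}[Veselov]
If a function $f$ of the form (\ref{class}) satisfies the relations (\ref{St}), then $f=f_1$ for a rational solution of a dressing chain (\ref{dc}) of some odd period $N\ge 3$. Thus $f$ is a rational solution of a higher Painlev\'e-IV equation.
\end{theorem}

The proof in \cite{V} rests on two classification theorems for the Schr\"odinger operators with trivial monodromy, due to Duistermaat and Gr\"unbaum \cite{DG} for $\mu=0$ and to Oblomkov \cite{O} for $\mu\neq0$. Later work on the subject also quotes them (see e.g.\ \cite{GGM,FV}). Oblomkov constructs a differential operator of higher order intertwining the given operator with the harmonic oscillator, and then splits it into factors of the first order. For developments of the method of intertwining operators see \cite{GFGM,BC}.

We will need neither the classification nor the intertwining operator, and all values of $\mu$ will be treated together. Fix $\mu$ and call a potential {\it admissible} if it has the form
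\begin{equation}\label{adm}
u=\mu^2z^2+c+\sum_i\frac{w_i}{(z-z_i)^2},\qquad w_i=l_i(l_i+1),\quad l_i\in\mathbb Z_{>0},
\end{equation}
and at each pole its odd part with respect to $t=z-z_i$ is $O(t^{2l_i+1})$. These are the local conditions for trivial monodromy from \cite{DG}, but for us they are only a definition. Theorem 1 will follow from the next statement, which is the form of the results of \cite{DG,O} in terms of Darboux transformations.

\begin{theorem}
For any admissible potential $u_0$ there are rational functions $g_1,\dots,g_p$, $p\ge1$, such that $g_p=-\mu z$ and
\begin{equation}\label{step}
g_j'+g_j^2=u_{j-1}+{\rm const},\qquad u_j=g_j^2-g_j',\qquad j=1,\dots,p.
\end{equation}
\end{theorem}

At each step we use an eigenfunction of the lowest possible degree. A count of linear equations shows that the sum $\sum w_i$ does not increase. If this sum stayed constant for ever, the Stieltjes relations would drive some of the poles to infinity, which is forbidden by the Calogero relations.

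Several ingredients are known, although we prove everything that we use. Lemma 1 is a version of Lemma 2 of \cite{V}, and the way of closing the chain in section 5 also comes from \cite{V}. The invariance of the space of quasi-invariants used in section 3 is Chalykh's observation \cite{Ch} (see also \cite{CFV} and, for this space in the oscillator case, \cite{HHV}). For $\mu=0$ the idea of lowering $\sum w_i$ by Darboux transformations goes back to \cite{DG}; a recent treatment of the Fuchsian case through the Bethe ansatz is given in \cite{GM}. What appears to be new is the descent in the presence of the harmonic term, that is, the combination of the count in section 3 with the stopping argument of section 4.

\section{Local analysis of the Stieltjes relations.}

{\bf Lemma 1.} {\it Let $g=m/t+O(1)$ be meromorphic near $t=0$, where $m$ is a non-zero integer. Put $l=m-1$ if $m>0$ and $l=-m$ if $m<0$, so that
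$$g'+g^2=l(l+1)t^{-2}+O(t^{-1}).$$
Then the residues of $g^2,g^4,\dots,g^{2|m|}$ all vanish if and only if the odd part of $g'+g^2$ is $O(t^{2l+1})$.}

\medskip
{\it Proof.} Write $g=a+b$, where $a=m/t+O(t)$ is odd and $b$ is even. If $b=0$ both conditions hold. Otherwise $b=\beta t^{2j}+\dots$ with $\beta\ne0$ and $j\ge0$, and we show that each condition is equivalent to $j\ge|m|$.

The odd part of $g^{2k}$ is
$$2k\,a^{2k-1}b+\dots=2k\,m^{2k-1}\beta\,t^{2j-2k+1}+\dots,$$
where the dots stand for terms of higher order. Its residue is zero for $k\le j$ and non-zero for $k=j+1$. So the first condition means that $j\ge|m|$.

The odd part of $g'+g^2$ is
$$b'+2ab=2(j+m)\beta\,t^{2j-1}+O(t^{2j+1}).$$
It is $O(t^{2l+1})$ exactly when $j\ge l+1$ or $j=-m$ (in the latter case $j=l$). For either sign of $m$ this again means that $j\ge|m|$. \hfill$\Box$

\medskip
{\bf Corollary.} {\it Let $g$ be of the form (\ref{class}) with $\mu\nu=0$.

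{\rm (a)} If $g'+g^2$ is admissible, then $g$ satisfies the relations (\ref{St}).

{\rm (b)} If $g$ satisfies the relations (\ref{St}), then $g^2-g'$ is admissible.}

\medskip
{\it Proof.} (a) Apply Lemma 1 at each pole of $g$. If $l>0$, the condition on the odd part belongs to the definition of admissibility. If $l=0$, the admissible potential $g'+g^2$ has no double pole at this point, so it is holomorphic there and its odd part is $O(t)$.

(b) The relations (\ref{St}) hold for $-g$ as well. Lemma 1 applied to $-g$ gives the required local conditions for $g^2-g'$, and in particular shows that this function has no residues. Since $\mu\nu=0$, it equals $\mu^2z^2+O(1)$ at infinity. Hence it has the form (\ref{adm}). \hfill$\Box$

\section{Quasi-invariants and the lowest eigenfunction.}

The following lemma provides one step of the descent.

\medskip
{\bf Lemma 2.} {\it For any admissible potential $u$ there is a function
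\begin{equation}\label{g}
g=\sum_i\frac{m_i}{z-\zeta_i}-\mu z,\qquad m_i\in\mathbb Z\setminus\{0\},\qquad \sum_i m_i\le0,
\end{equation}
with distinct $\zeta_i$, such that $g'+g^2=u+{\rm const}$. The sum may be empty.}

\medskip
{\it Proof.} Let $u$ be given by (\ref{adm}). Put $Q=\prod_i(z-z_i)^{l_i}$ and $M=\deg Q=\sum_i l_i$. Consider the space $V$ of the functions
$$\psi=r(z)\,e^{-\mu z^2/2},\qquad r=P/Q,\quad P\in\mathbb C[z],$$
whose Laurent expansion at every $z_i$ contains only the powers
\begin{equation}\label{powers}
t^{-l},\ t^{-l+2},\ \dots,\ t^{l-2},\ t^{l},\ t^{l+1},\ t^{l+2},\ \dots\qquad(t=z-z_i,\ \ l=l_i).
\end{equation}

The operator $L=-d^2/dz^2+u$ preserves $V$. Indeed, near $z_i$ it is the sum of three operators, each of which preserves the class of series (\ref{powers}).
\begin{itemize}
\item The operator $-d^2/dt^2+l(l+1)t^{-2}$ lowers the exponents by $2$ and annihilates $t^{-l}$ and $t^{l+1}$. These are the only two powers which such a lowering would take out of the list.
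\item Multiplication by an even holomorphic function raises the exponents by non-negative even integers.
\item Multiplication by the odd part of $u$, which is $O(t^{2l+1})$, produces only the powers from $t^{l+1}$ onwards.
\end{itemize}

The list (\ref{powers}) omits the $l$ powers $t^{-l+1},t^{-l+3},\dots,t^{l-1}$. So $V$ is defined by $M$ linear homogeneous conditions on $P$. A polynomial of degree at most $M$ has $M+1$ coefficients, and therefore $V$ contains a non-zero element with $\deg r=\deg P-M\le0$.

Choose a non-zero $\psi\in V$ for which $k=\deg r$ is the least possible, so that $-M\le k\le0$. For $\lambda=(2k+1)\mu+c$ we have
$$(L-\lambda)\psi=\Big(-r''+2\mu(zr'-kr)+\sum_i\frac{w_i\,r}{(z-z_i)^2}\Big)e^{-\mu z^2/2}.$$
This function belongs to $V$, and the expression in brackets is $O(z^{k-1})$ at infinity. By the minimality of $k$ it is zero. Thus $g=\psi'/\psi=r'/r-\mu z$ satisfies $g'+g^2=u-\lambda$. The poles of $g$ are simple, and their residues are integers with the sum $k\le0$. \hfill$\Box$

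\section{Calogero relations and the end of the descent.}

To an admissible potential (\ref{adm}) we attach two moments of its poles:
$$d(u)=\sum_i w_i,\qquad s(u)=\mu\sum_i w_iz_i^2.$$

{\bf Lemma 3.} {\it If $\mu\ne0$, then all the poles of an admissible potential $u$ lie in the disc $|z|\le(1+|\mu|^{-2})\,d(u)$.}

\medskip
{\it Proof.} The expansion of $u$ at $z_i$ has no term linear in $z-z_i$. This gives the Calogero relations (cf.\ \cite{C}) with the weights $w_k$:
$$\mu^2z_i=\sum_{k\ne i}\frac{w_k}{(z_i-z_k)^3}.$$
Join two poles if the distance between them is at most $1$, and let $C$ be a connected component of the resulting graph. Multiply the $i$-th relation by $w_i$ and sum over $C$. The terms with both indices in $C$ cancel in pairs, so
$$|\mu|^2\,\Big|\sum_{i\in C}w_iz_i\Big|\le\sum_{i\in C,\ k\notin C}w_iw_k\le d(u)\sum_{i\in C}w_i .$$
Hence the centre of mass of $C$, taken with the positive masses $w_i$, is within $|\mu|^{-2}d(u)$ of the origin. There are fewer than $d(u)$ poles, so the diameter of $C$ is less than $d(u)$, and every point of $C$ is within $d(u)$ of this centre. \hfill$\Box$

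\medskip
We can now prove Theorem 2. Given an admissible $u_{j-1}$, let $g_j$ be the function (\ref{g}) provided by Lemma 2, and put $u_j=g_j^2-g_j'$. By the Corollary, $g_j$ satisfies the relations (\ref{St}) and $u_j$ is again admissible. We obtain an infinite sequence satisfying (\ref{step}), and it remains to show that some $g_p$ has no poles.

Let $\zeta_i$ and $m_i$ be the poles and the residues of $g_j$. The relation $\Res_{z=\zeta_i}g_j^2=0$ reads
$$2\mu\,m_i\zeta_i=2\sum_{k\ne i}\frac{m_im_k}{\zeta_i-\zeta_k}.$$
Multiplying by $\zeta_i$ and summing over $i$ we get
$$2\mu\sum_i m_i\zeta_i^2=2\sum_{i<k}m_im_k=\Big(\sum_i m_i\Big)^2-\sum_i m_i^2 .$$
By (\ref{step}) the difference $u_j-u_{j-1}$ equals $-2g_j'$ up to a constant, and hence equals $\sum_i 2m_i(z-\zeta_i)^{-2}$ up to a constant. Therefore
\begin{equation}\label{mom}
\begin{aligned}
d(u_j)-d(u_{j-1})&=2\sum_i m_i\le0,\\
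s(u_j)-s(u_{j-1})&=\Big(\sum_i m_i\Big)^2-\sum_i m_i^2 .
\end{aligned}
\end{equation}

Suppose that every $g_j$ has a pole. The non-negative integers $d(u_j)$ do not increase, so $\sum_i m_i=0$ for all large $j$. From then on each step adds a negative integer to $s(u_j)$, and this sequence is unbounded. But $s(u_j)=0$ if $\mu=0$, while for $\mu\ne0$ Lemma 3 gives
$$|s(u_j)|\le|\mu|\,(1+|\mu|^{-2})^2\,d(u_0)^3.$$
This contradiction shows that $g_p=-\mu z$ for some $p\ge1$, and Theorem 2 is proved.

\section{Stieltjes relations and the closed dressing chains.}

We turn to Theorem 1. A translation of $z$ preserves both (\ref{St}) and (\ref{dc}), and for $\mu\neq0$ it can be used to remove $\nu$. So we may assume that $\mu\nu=0$. Put $g_0=f$. By the Corollary the potential $u_0=g_0^2-g_0'$ is admissible, and Theorem 2 gives the functions $g_1,\dots,g_p$ with $g_p=-\mu z$. We claim that
\begin{equation}\label{chain}
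(f_1,\dots,f_N)=(g_0,\ g_1,\ \dots,\ g_{p-1},\ g_p,\ -g_{p-1},\ \dots,\ -g_1,\ -g_0)
\end{equation}
is a solution of (\ref{dc}) of the period $N=2p+1$.

Write $D(a,b)=(a+b)'-a^2+b^2$. We have to check that $D$ is constant on each pair of cyclically consecutive terms of (\ref{chain}). By (\ref{step}) the quantities
$$\gamma_j=D(g_{j-1},g_j)=g_j'+g_j^2-u_{j-1},\qquad j=1,\dots,p,$$
are constant. For the remaining pairs we have
\begin{align*}
D(g_p,-g_{p-1})&=2g_p'-\gamma_p=-2\mu-\gamma_p,\\
D(-g_j,-g_{j-1})&=-\gamma_j\qquad(1\le j<p),\\
D(-g_0,g_0)&=0.
\end{align*}
Thus (\ref{chain}) is a rational solution of the dressing chain with $f_1=f$ and $\alpha_1+\dots+\alpha_N=-2\mu$. This proves Theorem 1.

\medskip
{\bf Remark.} In the original case of Stieltjes, $f=(\ln H_n)'-z$, the poles of $u_0$ are the zeroes of $H_n$, with all $l_i=1$. The conditions defining $V$ say that $H_n$ divides $P'-2zP$, and the solution of the least degree is $P=H_{n-1}$. The descent runs through
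$$g_j=\Big(\ln\frac{H_{n-j}}{H_{n-j+1}}\Big)'-z,\qquad j=1,\dots,n,$$
and ends with $g_{n+1}=-z$.

\section{Some open questions.}

Like the argument of \cite{V}, ours does not give the least possible period. In the last example it gives $N=2n+3$, although this $f$ already occurs for $N=3$. It would be interesting to read off the least period directly from the poles and the residues of $f$.

One can also ask whether some form of the descent applies to potentials of faster growth, such as the sextic ones studied in \cite{GV}. The count of linear conditions in Lemma 2 remains valid there. However, the operator $L$ then raises the degree in general, so minimality no longer forces the lowest element to be an eigenfunction.

\end{document}
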